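\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Ar}{A_{\mathbf{r}}}
\newcommand{\st}[2]{\xrightarrow[#2]{#1}}

\begin{document}

\title[Arithmetic progressions in the Rudin--Shapiro word]{A short proof of Sobolewski's theorem on arithmetic progressions in the Rudin--Shapiro word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(n)$ be the parity of the number of blocks $11$ in the binary expansion of $n$. Sobolewski showed that for $d\geq 3$ the least $n$ with $r(nd)=1$ is at most $(d+3)/2$, and described the $d$ for which it is at least $d/2$. His proof rests on a computer search with more than $500$ cases. We give a short proof that needs no computer. It compares the multiples $id$ and $(K\pm i)d$ for a single power of two $K$, and every case it uses is printed.
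\end{abstract}

\maketitle

\section{Introduction}

The Rudin--Shapiro word $\mathbf{r}=(r(n))_{n\geq0}=0001\,0010\,0001\,1101\cdots$ records the parity of the number of occurrences of $11$, overlaps allowed, in the binary expansion of $n$. Counting the digit $1$ instead gives the Thue--Morse word $\mathbf{t}$. Each word colors the nonnegative integers with two colors, and one may ask how long the progression $0,d,2d,\ldots$ stays monochromatic. For $\mathbf{r}$ this length is
$$\Ar(0,d)=\inf\{n\geq1: r(nd)=1\},$$
and $A_{\mathbf{t}}(0,d)$ is defined likewise.

Morgenbesser, Shallit and Stoll \cite{MSS11} proved the sharp bound $A_{\mathbf{t}}(0,d)\leq d+4$. Progressions in $\mathbf{r}$ with an arbitrary first term are studied in \cite{AGMNS24,JR25,Sob24}. Our subject is the following theorem of Sobolewski.

\begin{thm}[\cite{Sob24}]\label{thm:main}
Every integer $d\geq3$ satisfies $\Ar(0,d)\leq (d+3)/2$. Furthermore:
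\begin{enumerate}[label={\textup{(\roman*)}}]
\item $\Ar(0,d)=(d+3)/2$ exactly when $d=39$ or $d=2^k-1$ with $k\geq3$ odd;
\item $\Ar(0,d)=(d+1)/2$ exactly when $d=2^k+1$ with $k\geq2$;
\item $\Ar(0,d)<d/2$ for all other $d$, except that $\Ar(0,4)=3$.
\end{enumerate}
\end{thm}

\begin{rem}
The arXiv version of \cite{Sob24} states (iii) without excepting $d=4$. The exception is needed, since $r(4)=r(8)=0$ and $r(12)=1$.
\end{rem}

The proof in \cite{Sob24}, the only one we know of, adapts the method of \cite{MSS11}. Two shifted multiples of $d$ are added so that they overlap in a few digits, and the multiples and the shift are chosen separately for each prefix and suffix of $d$. A Mathematica search produces more than $500$ such cases, and four further runs add $28$. The families that escape the search are then treated individually.

We keep the idea of overlapping multiples, but fix one shift $K$ and allow subtraction as well as addition. Multipliers of the form $2^t-1$ already appear in \cite{MSS11}, where they give weaker bounds without any overlap. Here the multipliers $K+i$ and $K-i$ impose two conditions on the same sequence $\lfloor 2id/K\rfloor$ (Lemma \ref{lem:key}), and these usually conflict within nine terms. A finite check remains. It consists of $86$ comparisons of two letters in Table \ref{tab:words}, after which only the differences close to a power of two and a few small ones need attention.

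Section \ref{sec:notation} fixes notation and proves a subtraction formula for $r$. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, which relies on no outside result.

\section{Notation and basic identities}\label{sec:notation}

We write $(n)_2$ for the binary expansion of $n$, and $w^k$ for $k$ copies of a word $w$. Values of $r$, and of the functions $f$ and $F_e$ below, lie in $\mathbb{Z}/2\mathbb{Z}$. All identities between them are read modulo $2$.

Let $L\geq1$. Cutting a binary expansion before its last $L$ digits gives
\begin{equation}\label{eq:cut}
r(2^La+b)=r(a)+r(b)+a\lfloor b/2^{L-1}\rfloor \qquad (a\geq0,\ 0\leq b<2^L).
\end{equation}
For positive integers define $f(2^\nu(2m+1))=\nu+m$. Thus
\begin{equation}\label{eq:fvalues}
f(1),\ldots,f(9)=0,1,1,0,0,0,1,1,0.
\end{equation}
Looking at odd parts modulo $4$, we see that $f(mn)=f(m)+f(n)$ and
\begin{equation}\label{eq:fneg}
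f(2^La-b)=f(b)+1\qquad(a\geq1,\ 0<b<2^{L-1}).
\end{equation}
If $n=2^\nu(2m+1)$, then $n$ and $n-1$ are represented by $(m)_210^\nu$ and $(m)_201^\nu$, so
\begin{equation}\label{eq:diff}
r(n)+r(n-1)=m+\max(\nu-1,0)=f(n)+n+1.
\end{equation}
The function $f$ is a paperfolding sequence, and \eqref{eq:diff} is a form of the classical link between paperfolding and the Rudin--Shapiro word \cite{MFT81}.

\begin{lem}\label{lem:subtract}
If $a\geq1$ and $1\leq b\leq 2^{L-1}$, then
$$r(2^La-b)=r(a)+r(b)+f(a)+f(b)+L+1.$$
\end{lem}
\begin{proof}
For $b=1$ this is \eqref{eq:diff} with $n=2^La$. When $b<2^{L-1}$ is replaced by $b+1$, both sides change by $f(b)+b$, by \eqref{eq:fneg} and \eqref{eq:diff}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The differences in (i) and (ii)}

We start with the explicit values, which are found by direct calculation, as in \cite{Sob24}.

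\begin{prop}\label{prop:values}
For each $d$ listed in \textup{(i)} or \textup{(ii)}, the value of $\Ar(0,d)$ is as stated.
\end{prop}
\begin{proof}
Let $d=2^k-1$ with $k\geq3$ odd. Lemma \ref{lem:subtract} gives $r(nd)=r(2^kn-n)=k+1=0$ for $1\leq n\leq 2^{k-1}$. For $n=2^{k-1}+1=(d+3)/2$ we have $(nd)_2=10^k1^{k-1}$, so $r(nd)=1$.

Let $d=2^k+1$ with $k\geq2$. By \eqref{eq:cut}, $r(nd)=n\lfloor n/2^{k-1}\rfloor$ for $n<2^k$. This is odd for the first time at $n=2^{k-1}+1=(d+1)/2$.

For $d=39$ it suffices to consider odd $n$, because $r(2m)=r(m)$. For $n=1,3,\ldots,21$ the number of occurrences of $11$ in $(39n)_2$ is $2,2,2,0,4,2,6,0,2,2,3$, respectively.
\end{proof}

\subsection{Part (iii) --- two necessary conditions}

Call an odd number $d$ \emph{exceptional} if $r(nd)=0$ for all $0\leq n<d/2$. In this subsection and the next, $d>64$ is exceptional and $K\geq32$ is the power of two with $2K<d<4K$. Put
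$$\alpha=\frac{2d}{K}\in(4,8),\qquad y_i=\lfloor i\alpha\rfloor,\qquad d'=8K-d.$$
For an integer $e\geq0$ define the infinite word $F_e$ by
$$F_e(y)=r(2e+y)+r(y)\qquad(y\geq0).$$

\begin{lem}\label{lem:key}
We have
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $F_d(y_i)=0$ for $0\leq i<d/2-K$;
\item $F_{d'}(y_i)=f(i)+f(d)+1$ for $0<i<K/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $id=\frac K2y_i+b$ with $0\leq b<K/2$. Then $Ke+id=\frac K2(2e+y_i)+b$. Since $2e+y_i$ and $y_i$ have the same parity, \eqref{eq:cut} gives
$$F_e(y_i)=r(Ke+id)+r(id).$$
Taking $e=d$ proves (a). For (b), take $e=d'$ and note that $r(id)=r((K-i)d)=0$. The number $8K^2$ is a power of two with odd exponent, and $(K-i)d<4K^2$. Hence Lemma \ref{lem:subtract} and \eqref{eq:fneg} give
\[F_{d'}(y_i)=r\bigl(8K^2-(K-i)d\bigr)=f\bigl((K-i)d\bigr)=f(i)+1+f(d).\qedhere\]
\end{proof}

Cut $F_e$ into \emph{segments}, starting a new one at each position $y$ with $16\mid 2e+y$. If $2e+y=16a+b$ with $0\leq b<16$, then \eqref{eq:cut} shows that
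$$F_{e+16m}(y)+F_e(y)=r(a+2m)+r(a),$$
which is constant on each segment. So whether two letters in a segment of $F_e$ agree depends only on $e$ modulo $16$. Table \ref{tab:words} shows the eight words we need.

\begin{table}[H]
\footnotesize
\setlength{\arraycolsep}{1.8pt}
$$\begin{array}{c@{\quad}*{16}{r}}
y&0&2&6&10&14&18&22&26&30&34&38&42&46&50&54&58\\ \hline
F_{1}&01&0110&1001&1010&|0101&0110&0101&1010&|1001&0110&1001&1010&|1001&0110&0101&1010\\
F_{3}&10&0101&0101&|0110&0110&1010&1001&|1001&1010&0101&0101&|1001&1010&1010&1001&|0110\\
F_{5}&01&1001&|1001&0101&1010&0110&|1010&1010&1001&1001&|0110&1010&0110&0110&|0101&0101\\
F_{7}&01&|0101&1010&1001&0110&|0101&1001&1001&0101&|1010&0101&0110&1010&|1010&0110&0110\\
F_{9}&01&0110&0110&0101&|0101&0110&1010&0101&|0110&1001&1001&1010&|0110&1001&0101&1010\\
F_{11}&10&1010&1010&|0110&0110&0101&0110&|0110&0101&0101&0101&|0110&0101&1010&1001&|0110\\
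F_{13}&10&0110&|1001&0101&0101&1001&|0101&0101&1001&1001&|1001&0101&0110&0110&|0101&0101\\
F_{15}&10&|0101&1010&0110&1001&|1010&0110&1001&0101&|0101&1010&0110&1010&|1010&0110&1001
\end{array}$$
\caption{The letters $F_e(y)$ for $y\leq61$. Each column is headed by the position of its first letter, and bars separate the segments.}
\label{tab:words}
\end{table}

Let $\delta=d\bmod16$, so that $d'\bmod 16=16-\delta$, and suppose that $d>2K+16$. Then Lemma \ref{lem:key} and \eqref{eq:fvalues} show that $d$ passes the following tests, named after the plus and minus signs in $K\pm i$.
\begin{itemize}
\item Test $P_i$, for $1\leq i\leq8$. If the positions $y_{i-1},y_i$ lie in one segment of $F_\delta$, then the letters there are equal.
\item Test $M_i$, for $2\leq i\leq9$. If the positions $y_{i-1},y_i$ lie in one segment of $F_{16-\delta}$, then the letters there are different for $i=2,4,7,9$ and equal for $i=3,5,6,8$.
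\end{itemize}

\begin{ex}
Suppose that $(d)_2$ begins with $1110$ and ends with $0011$. Then $y_1=7$, $y_2=14$ and $\delta=3$. The positions $7$ and $14$ lie in one segment of $F_{13}$, and both carry the letter $0$. Thus $M_2$ fails, and no such $d$ is exceptional.
\end{ex}

\subsection{Application of the tests}

\begin{prop}\label{prop:tests}
If $d>2K+16$, then either $\delta=5$ and $\alpha\geq39/5$, or $\delta=15$ and $\alpha\geq15/2$.
\end{prop}
\begin{proof}
We have $y_0=0$, $y_1=\lfloor y_2/2\rfloor$ and $8\leq y_2\leq15$. So the outcomes of $P_1$, $P_2$ and $M_2$ depend only on $\delta$ and $y_2$, that is, on the last four and the first four digits of $d$. Table \ref{tab:first} names a failing test for every pair $(\delta,y_2)$ other than the $17$ marked with a dot.

\begin{table}[H]
$$\begin{array}{c|cccccccc}
\delta\ \backslash\ y_2&8&9&10&11&12&13&14&15\\ \hline
1 &P_1&P_1&P_2&M_2&P_1&P_1&\bullet&M_2\\
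3 &P_1&P_1&\bullet&\bullet&P_1&P_1&M_2&\bullet\\
5 &M_2&\bullet&P_1&P_1&P_2&\bullet&P_2&\bullet\\
7 &P_2&\bullet&M_2&P_2&P_2&\bullet&\bullet&P_2\\
9 &P_1&P_1&M_2&P_2&\bullet&P_2&P_1&P_1\\
11&\bullet&P_2&P_1&P_1&\bullet&M_2&P_1&P_1\\
13&M_2&\bullet&P_1&P_1&P_2&\bullet&\bullet&P_2\\
15&P_2&M_2&P_2&M_2&M_2&P_2&P_2&\bullet
\end{array}$$
\caption{Failing tests with $i\leq2$.}
\label{tab:first}
\end{table}

For each marked pair except $(15,15)$, Table \ref{tab:second} subdivides the range $y_2/2\leq\alpha<(y_2+1)/2$. An entry $s\st{T_i}{u,\,v}t$ says that for $s\leq\alpha<t$ we have $(y_{i-1},y_i)=(u,v)$, and that the test $T_i$ fails at these two positions of Table \ref{tab:words}.

\begin{table}[H]
\small
\renewcommand{\arraystretch}{1.9}
$$\begin{array}{cc|l}
\delta&y_2&\text{subdivision of the range of }\alpha\\ \hline
1&14& 7\st{P_4}{21,\,28}\frac{29}{4}\st{P_6}{36,\,43}\frac{22}{3}\st{M_6}{36,\,44}\frac{37}{5}\st{P_6}{37,\,44}\frac{15}{2}\\
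3&10& 5\st{P_3}{10,\,15}\frac{16}{3}\st{P_3}{10,\,16}\frac{11}{2}\\
3&11& \frac{11}{2}\st{M_3}{11,\,16}\frac{17}{3}\st{P_3}{11,\,17}6\\
3&15& \frac{15}{2}\st{M_7}{45,\,52}\frac{53}{7}\st{P_7}{45,\,53}\frac{23}{3}\st{P_3}{15,\,23}8\\
5&9& \frac{9}{2}\st{P_4}{13,\,18}\frac{14}{3}\st{P_4}{14,\,18}\frac{19}{4}\st{M_7}{28,\,33}\frac{29}{6}\st{P_6}{24,\,29}5\\
5&13& \frac{13}{2}\st{M_3}{13,\,19}\frac{20}{3}\st{M_6}{33,\,40}\frac{34}{5}\st{P_5}{27,\,34}7\\
5&15& \frac{15}{2}\st{M_3}{15,\,22}\frac{23}{3}\st{P_4}{23,\,30}\frac{31}{4}\st{M_5}{31,\,38}\frac{39}{5}\\
7&9& \frac{9}{2}\st{P_3}{9,\,13}\frac{14}{3}\st{M_4}{14,\,18}\frac{19}{4}\st{P_5}{19,\,23}\frac{24}{5}\st{P_5}{19,\,24}5\\
7&13& \frac{13}{2}\st{P_5}{26,\,32}\frac{33}{5}\st{M_9}{52,\,59}\frac{53}{8}\st{M_8}{46,\,53}\frac{20}{3}\st{P_4}{20,\,26}\frac{27}{4}\st{M_4}{20,\,27}7\\
7&14& 7\st{P_4}{21,\,28}\frac{29}{4}\st{P_8}{50,\,58}\frac{51}{7}\st{M_8}{51,\,58}\frac{22}{3}\st{M_3}{14,\,22}\frac{15}{2}\\
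9&12& 6\st{P_4}{18,\,24}\frac{25}{4}\st{M_9}{50,\,56}\frac{19}{3}\st{P_4}{19,\,25}\frac{13}{2}\\
11&8& 4\st{P_5}{16,\,20}\frac{21}{5}\st{P_6}{21,\,25}\frac{13}{3}\st{M_3}{8,\,13}\frac{9}{2}\\
11&12& 6\st{P_3}{12,\,18}\frac{19}{3}\st{M_3}{12,\,19}\frac{13}{2}\\
13&9& \frac{9}{2}\st{P_6}{22,\,27}\frac{23}{5}\st{M_5}{18,\,23}\frac{14}{3}\st{P_3}{9,\,14}5\\
13&13& \frac{13}{2}\st{P_3}{13,\,19}\frac{20}{3}\st{P_3}{13,\,20}7\\
13&14& 7\st{P_3}{14,\,21}\frac{22}{3}\st{M_3}{14,\,22}\frac{15}{2}
\end{array}$$
\caption{Failing tests for the marked pairs.}
\label{tab:second}
\end{table}

Each row covers its whole range, except the row $(5,15)$, which stops at $39/5$.
\end{proof}

For the two remaining families we return to Lemma \ref{lem:key}.

\begin{prop}\label{prop:top}
If $d>2K+16$, then $d=4K-1$.
\end{prop}
\begin{proof}
Suppose first that $\delta=5$ and $\alpha\geq39/5$. Then $y_0,y_1,y_4,y_5$ are $0,7,31,39$, and $r$ vanishes at these four numbers. Write $2d=32m+10$. By Lemma \ref{lem:key}(a), $r$ also vanishes at
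$$32m+10,\qquad 32m+17,\qquad 32(m+1)+9,\qquad 32(m+1)+17.$$
But by \eqref{eq:cut} its values there add up to $m+(m+1)=1$.

By Proposition \ref{prop:tests} we therefore have $\delta=15$ and $\alpha\geq15/2$. Suppose that $d\neq4K-1$. Then $2K<d+1<4K$, so
$$d=2^\nu w-1,\qquad d'=2^\nu w'+1$$
with $w,w'$ odd and $16\leq 2^\nu\leq K$. Put $J=2^{\nu-3}$. Since $J\leq K/8$ and $d/2-K\geq7K/8$, both parts of Lemma \ref{lem:key} apply for $1\leq i\leq J$.

For these $i$ we have $7\leq y_i<2^\nu$, so (a) and \eqref{eq:cut} give $r(y_i-2)+r(y_i)=r(w)$. At $y_1=7$ the left side is $0$, so it is $0$ for all these $i$. This rules out $y_i\equiv6\pmod8$, for then $y_i-2$ and $y_i$ would differ only in their endings $100$ and $110$. As $y_i-y_{i-1}\in\{7,8\}$, induction gives $y_i=8i-1$ for $1\leq i\leq J$. In particular $y_J=2^\nu-1$, and \eqref{eq:cut} yields
\begin{align*}
F_{d'}(y_1)&=r(2^{\nu+1}w'+9)+r(7)=r(w'),\\
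F_{d'}(y_J)&=r(2^{\nu+1}w'+2^\nu+1)+r(2^\nu-1)=r(w')+1+(\nu-1).
\end{align*}
The sum of these values is $\nu$. By (b) it is $f(1)+f(J)=\nu-3$, a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{prop}\label{prop:odd}
Every exceptional $d\geq3$ is listed in \textup{(i)} or \textup{(ii)}.
\end{prop}
\begin{proof}
There are eight unlisted odd numbers $d$ with $3\leq d<64$ and $r(d)=0$. Each has a multiplier $n<d/2$ with $r(nd)=1$:
$$\begin{array}{c|cccccccc}
d&21&23&27&29&37&41&51&57\\ \hline
n&3&5&7&11&7&11&3&3
\end{array}$$

Now let $d>64$ be exceptional. By Proposition \ref{prop:top}, either $d=4K-1$ or $d=2K+\delta$. In the first case $d=2^k-1$, and $r(d)=0$ forces $k$ to be odd. In the second case \eqref{eq:cut} gives $r(nd)=r(n)+r(n\delta)$ whenever $n\delta<32$. This equals $1$ for $n=1$ if $\delta\in\{3,11,13,15\}$, for $n=3$ if $\delta\in\{7,9\}$, and for $n=5$ if $\delta=5$. Hence $\delta=1$, and $d=2K+1$ is listed in (ii).
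\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:values} and \ref{prop:odd} settle all odd $d\geq3$. Let $d\geq4$ be even, with odd part $d_0$. Since $r(2m)=r(m)$, we have $\Ar(0,d)=\Ar(0,d_0)$. For $d_0=1$ this value is $3$, which is less than $d/2$ unless $d=4$. For $d_0=3$ it is $1$. For $d_0\geq5$ it is at most $(d_0+3)/2<d_0\leq d/2$.
\end{proof}

\begin{rem}
Table \ref{tab:second} also shows where the sporadic difference comes from. For $d=39$ we have $K=16$, $\delta=7$ and $\alpha=39/8$, and the table points to $P_5$. That test uses the multiplier $K+5=21$, which is just beyond $d/2$.
\end{rem}

\end{document}
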